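\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\lcm}{\operatorname{lcm}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Spectral unions of intervals with small endpoint classes]{Spectral unions of intervals with small endpoint classes tile the real line}
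\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a finite union of bounded intervals with a spectrum of least period $1/h$. We prove that $\Omega$ tiles the real line whenever no six of its left endpoints are congruent modulo $h$. The number of cosets of the spectrum then divides $60$, and the value $60$ occurs. There is no restriction on the number of intervals or on the number of rational relations among their lengths, and the result contains Bell's tiling theorem for four relations. More generally, fewer than $2p$ congruent left endpoints are allowed, where $p$ is the least odd prime dividing the number of cosets. The proof compares the projections onto residue classes on the two sides of a finite spectral pair.
\end{abstract}
\maketitle

\section{Introduction}

A bounded measurable set $\Omega\subset\R$ of positive measure is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$, and $\Lambda$ is then called a \emph{spectrum}. Fuglede \cite{Fug} conjectured that the spectral sets are the sets that tile by translations. That a spectral union of intervals tiles was shown by \L aba \cite{Laba1} for two intervals, by Shi \cite{Shi} for three, and by Bell \cite{Bell4} for four. Bell then replaced the number of intervals by the number of relations among their lengths.

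\begin{theorem}[{\cite[Theorem~A]{Bell}}]\label{thm:bell}
A spectral finite union of disjoint bounded intervals whose lengths satisfy at most four linearly independent rational relations tiles $\R$ by translations. Each of its spectra has at most five cosets modulo its least period.
\end{theorem}

We remove the bound on the number of relations. Up to a null set, write $\Omega$ as a union of intervals $[a_j,b_j)$ with disjoint closures, its \emph{components}. A spectrum $\Lambda$ has a least period $1/h$ and consists of $k=|\Omega|/h$ cosets of $h^{-1}\Z$ \cite{IK}. As in \cite{Bell}, an \emph{endpoint class} is the residue of an endpoint modulo $h$, and its \emph{size} is the number of left endpoints $a_j$ that it contains. If the classes have sizes $m_c$, the lengths satisfy at least $\sum_c(m_c-1)$ independent rational relations \cite[Section~6]{Bell}. Thus Theorem~\ref{thm:bell} requires the \emph{sum} of the numbers $m_c-1$ to be at most four. We show that it suffices for \emph{each} of them to be at most four.

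\begin{thmA}
Let $\Omega$ be a finite union of bounded intervals with a spectrum $\Lambda$, and suppose that every endpoint class has size at most five. Then $\Omega$ tiles $\R$ by translations, and the number of cosets of $\Lambda$ modulo its least period divides $60$.
\end{thmA}

Since $h$ is a rational multiple of $|\Omega|$, the hypothesis holds for every spectrum as soon as no six left endpoints are congruent modulo $\Q|\Omega|$. It also follows from a condition on the lengths alone.

\begin{corB}
Let $\Omega$ be a spectral finite union of disjoint bounded intervals. If the intervals cannot be divided into six nonempty groups with pairwise commensurable total lengths, then $\Omega$ tiles $\R$ by translations.
\end{corB}

Six such groups would give five independent relations, so Corollary~B contains the tiling assertion of Theorem~\ref{thm:bell}. The bound of five cosets does not persist under our hypothesis, and the number $60$ is optimal. Proposition~\ref{prop:sharp} attains it with a union of $180$ intervals whose lengths satisfy at least $133$ independent relations. Theorem~A is the case $m=5$ of the following result.

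\begin{thmC}
Let $\Omega$ be a finite union of bounded intervals with a spectrum that has $k$ cosets modulo its least period, and let every endpoint class have size at most $m$. Suppose that $m<2p$ for every odd prime $p$ dividing $k$. Then $\Omega$ tiles $\R$ by translations, and $k$ divides $\lcm(1,\dots,m)$.
\end{thmC}

For example, classes of size nine are allowed when $3\nmid k$. Theorem~C is in turn a consequence of a finite statement. Let $S$ be a set of $k$ characters of $\Z_N$. A $k$-point set $A\subset\Z_N$ is a \emph{spectrum of $S$} if the matrix $(b(a))_{a\in A,\,b\in S}$ has orthogonal rows, or equivalently orthogonal columns. An \emph{$m$-family for $S$} is a nonempty family $\cA$ of spectra of $S$ with two properties. It is closed under translation, and any two members are joined by a sequence of members in which each step replaces at most $m$ points. We call such a step an \emph{exchange}.

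\begin{thmD}
Let $S$ be a set of $k$ characters of $\Z_N$ and let $\cA$ be an $m$-family for $S$. Suppose that $m<2p$ for every odd prime $p$ dividing $k$.
\begin{enumerate}
\item[\rm(i)] There is a set $T\subset\Z_N$ with $A\oplus T=\Z_N$ for every $A\in\cA$.
\item[\rm(ii)] If $S$ has no nonzero period, then $k$ divides $\lcm(1,\dots,m)$.
\end{enumerate}
\end{thmD}

Here is the plan of the proof. The fibers of $\Omega$ form an $m$-family, with one exchange for each endpoint class. Write the points of $\Z_N$ and their characters in base $p$, for every prime $p\mid N$, so that each digit of a character is paired with one digit of a point. The first ingredient is that, for odd $p$, the projections attached to two paired digits commute on one subspace of $\C^S$ and satisfy the Weyl commutation relation on its complement. If the Weyl part is absent, the digit can be erased from $S$.

The second ingredient shows that every digit that cannot be erased contributes its own factor $p$ to $k$. If one did not, each exchange would replace at most one point in some residue class. Such an exchange cannot alter a certain block of the Weyl part. That block is then constant on the whole family, and averaging over translations produces the missing factor.

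The third ingredient is a count. After the erasures, the number of possible odd coordinates of a point of $S$ divides $k$. This leaves no freedom at the prime $2$, and a parity argument gives the complement $T$.

The description by fibers and exchanges is taken from \cite{Bell4,Bell}. We do not use the secular determinant or any classification of vanishing sums. The block identity \eqref{eq:block} and the $p$-adic argument in Lemma~\ref{lem:weyl}(d) extend the elimination of prime coordinates by Tan and Zhang \cite{TZ}, who treat a prime dividing $N$ exactly once. Their proof also ends with a count and a parity argument. Denominators of residue proportions are controlled through commuting projections by Song and Wang \cite{SW}, and digits are deleted by Fan and Kiss \cite{FK}, in both cases for groups whose order has two prime factors. The count of branching levels goes back to \L aba \cite{Laba2}, and $T$ is the complement of Coven and Meyerowitz \cite{CM}. The main new steps are Lemma~\ref{lem:exchange} and Proposition~\ref{prop:pay}. They allow $N$ to have any number of prime factors, with arbitrary exponents.

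We do not settle all finite unions of intervals. The first case left open here is a class of size six when $3\mid k$; Section~\ref{sec:assembly} identifies the step that fails.

Section~\ref{sec:fibers} passes from intervals to $m$-families. Sections~\ref{sec:proj}, \ref{sec:exchange} and~\ref{sec:complement} contain the three ingredients and prove Theorem~D(i). Section~\ref{sec:cosets} proves Theorem~D(ii). Section~\ref{sec:assembly} deduces the remaining results and gives the extremal example.

\section{Fibers, exchanges and digits}\label{sec:fibers}

\subsection{The fibers of a union of intervals}
For $h>0$ and $x\in\R$, the \emph{fiber} of $\Omega$ at $x$ is $A_x=\{a\in\Z:x+ah\in\Omega\}$. A finite set $A\subset\Z$ is a spectrum of a finite set $S\subset\R/\Z$ if $|A|=|S|$ and the matrix $(e^{2\pi ias})_{a\in A,\,s\in S}$ has orthogonal rows. We quote two results.

\begin{theorem}[{\cite[Theorem~1.5]{IK}, \cite[Theorems~2.4 and~2.5]{Bell4}}]\label{thm:fibers}
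Let $\Omega\subset\R$ be bounded and measurable, of positive measure. Every spectrum of $\Omega$ has a least period $1/h$, and so equals $h^{-1}(S+\Z)$ for a finite set $S\subset\R/\Z$ with no nonzero period. For any $h>0$ and finite $S\subset\R/\Z$, the set $h^{-1}(S+\Z)$ is a spectrum of $\Omega$ if and only if almost every fiber $A_x$ is a spectrum of $S$. In that case $|\Omega|=h|S|$.
\end{theorem}

\begin{theorem}[{Fu and Song; see \cite[Theorem~6.1]{Bell4} and \cite[Corollary~7.2]{LiShi}}]\label{thm:rational}
If a finite set $S\subset\R/\Z$ has a spectrum $A\subset\Z$, then $S-S\subset\Q/\Z$.
\end{theorem}

After translating $\Lambda$, we may therefore take $S\subset N^{-1}\Z/\Z$ for some $N$, and regard $S$ as a set of characters of $\Z_N$.

\begin{proposition}\label{prop:family}
Let $\Omega$ be a spectral finite union of intervals, with $h$, $S$ and $N$ as above. Each endpoint class contains equally many left and right endpoints. If all classes have size at most $m$, the reductions modulo $N$ of the fibers form an $m$-family $\cA$ for $S$. If $A\oplus T=\Z_N$ for all $A\in\cA$, then $\Omega$ tiles $\R$ with the translation set $h(T+N\Z)$.
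\end{proposition}

\begin{proof}
The map $x\mapsto A_x$ is a right-continuous step function, so every fiber is a spectrum of $S$. In particular every fiber has $k=|S|$ points, and by orthogonality these are distinct modulo $N$. As $x$ crosses $c$, the fiber gains the integers $a$ for which $c+ah$ is a left endpoint, and loses those for which it is a right endpoint. The two numbers are equal, and they are at most $m$. Together with $A_{x+h}=A_x-1$, this shows that $\cA$ is an $m$-family. Finally, $A_x\oplus(T+N\Z)=\Z$ for all $x$ says that the stated translates of $\Omega$ partition $\R$.
\end{proof}

\subsection{Digits and levels}
Let $N=\prod_p p^{n_p}$. We identify both $\Z_N$ and its dual with $\prod_p\Z_{p^{n_p}}$, with the pairing
\[
\langle a,b\rangle=\prod_p\exp\bigl(2\pi i\,a_pb_p/p^{n_p}\bigr).
\]
Put $\wh A(t)=\sum_{a\in A}\langle a,t\rangle$ and $\wh S(d)=\sum_{b\in S}\langle d,b\rangle$. If $A$ is a spectrum of $S$, then $\wh A$ vanishes on $(S-S)\setminus\{0\}$ and $\wh S$ vanishes on $(A-A)\setminus\{0\}$. By Galois conjugation, the vanishing of $\wh A(t)$ depends only on the order of $t$.

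Fix a prime $p$ and write $n=n_p$. An element of $\Z_{p^n}$ has base-$p$ digits at the \emph{levels} $1,\dots,n$, where level $1$ is the least significant. The level of a nonzero element is the level of its lowest nonzero digit. Thus the level of $x-x'$ is the first level at which the digits of $x$ and $x'$ differ. Levels $\alpha$ and $\beta$ are \emph{dual} if $\alpha+\beta=n+1$; an element of level $\beta$ then has order $p^\alpha$. We write $t'$ for $t$ with its $p$-coordinate replaced by $0$.

For a residue class $\rho$ modulo a power of $p$, put $A_\rho=\{a\in A:a_p\in\rho\}$. A class $r$ modulo $p^{\alpha-1}$ has $p$ \emph{children} $(r,j)$ modulo $p^\alpha$, indexed by the digit $j$ at level $\alpha$. The same notation applies to $S$. The next lemma is the standard comparison of coefficients. It also holds with points and characters interchanged.

\begin{lemma}\label{lem:coeff}
Let $t_p$ have level $\beta$, let $\alpha$ be the dual level, and suppose $\wh A(t)=0$. For every class $r$ modulo $p^{\alpha-1}$, the numbers $\wh{A_{r,j}}(t')$, $0\le j<p$, are equal. In particular $\wh{A_r}(t)=0$.
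\end{lemma}

\begin{proof}
We have $\wh A(t)=\sum_{0\le\rho<p^\alpha}\wh{A_\rho}(t')\xi^\rho$, where $\xi$ is a primitive $p^\alpha$th root of unity. The coefficients lie in a cyclotomic field of order prime to $p$. Over this field the minimal polynomial of $\xi$ is $\Phi_{p^\alpha}(z)=\sum_{j<p}z^{jp^{\alpha-1}}$. The multiples of $\Phi_{p^\alpha}$ of degree less than $p^\alpha$ are the polynomials whose coefficients are equal on the children of each $r$.
\end{proof}

We shall also use the fact that $\wh A$ vanishes at the characters of order $p^\alpha$ for at most $v_p(|A|)$ values of $\alpha\ge1$. Indeed, each such $\Phi_{p^\alpha}$ divides $\sum_{a\in A}z^a$ in $\Z[z]$, and $\Phi_{p^\alpha}(1)=p$.

\begin{lemma}[averaging]\label{lem:average}
Let $\cA$ be a family of $k$-point subsets of $\Z_N$ closed under translation, and let $\rho$ be a class modulo $p^\alpha$. Suppose that $\wh{A_\rho}(t)$ is the same for all $A\in\cA$. Then it has modulus $k/p^\alpha$ if $p^\alpha t=0$, and it is zero otherwise.
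\end{lemma}

\begin{proof}
Its mean over the $N$ translates of one member is $(k/N)\sum\langle a,t\rangle$, where the sum runs over all $a\in\Z_N$ with $a_p\in\rho$. These $a$ form a coset of $p^\alpha\Z_N$.
\end{proof}

\section{Residue projections and active levels}\label{sec:proj}

Let $A$ be a spectrum of $S$, with $|S|=k$, and fix $p$. The vectors $e_a=k^{-1/2}(\langle a,b\rangle)_{b\in S}$, $a\in A$, form an orthonormal basis of $\C^S$. Let $P_\rho$ be the orthogonal projection onto the span of $\{e_a:a\in A_\rho\}$. For a class $\sigma$ modulo a power of $p$, let $Q_\sigma$ be the coordinate projection onto $S_\sigma$, and let $\theta_\sigma=|S_\sigma|/k$. Then
\[
P_\rho(b,b')=\wh{A_\rho}(b-b')/k,\qquad \|Q_\sigma e_a\|^2=\theta_\sigma,\qquad \operatorname{tr}(P_\rho Q_\sigma)=|A_\rho|\,\theta_\sigma .
\]

\begin{lemma}\label{lem:commute}
Let $\rho$ be a class modulo $p^\alpha$ and $\sigma$ a class modulo $p^\gamma$, with $\alpha+\gamma\le n$. Then $P_\rho$ and $Q_\sigma$ commute, and $|A_\rho|\theta_\sigma$ is an integer.
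\end{lemma}

\begin{proof}
Let $b,b'\in S$ lie in different classes modulo $p^\gamma$, and put $t=b-b'$. Then $t_p$ has a level $\beta\le\gamma$. By Lemma~\ref{lem:coeff}, $\wh{A_r}(t)=0$ for every class $r$ modulo $p^{n-\beta}$. Since $n-\beta\ge\alpha$, we get $P_\rho(b,b')=0$. So the two projections commute, and their product is a projection, whose trace is an integer.
\end{proof}

We turn to the first case not covered by this lemma. Let $\alpha$ and $\beta$ be dual levels, let $r$ be a class modulo $p^{\alpha-1}$, and let $s$ be a class modulo $p^{\beta-1}$. Abbreviate $P_j=P_{r,j}$ and $Q_i=Q_{s,i}$. By Lemma~\ref{lem:commute}, all of these preserve the range $K=K_{r,s}$ of $P_rQ_s$. On $K$ we have $\sum_jP_j=\sum_iQ_i=1$.

Let $\zeta$ be the $p$th root of unity $\exp(2\pi\sqrt{-1}/p)$. Suppose $b\in S_{s,i}$ and $b'\in S_{s,i'}$ with $i\ne i'$, and put $t=b-b'$. Then $t_p\equiv(i-i')p^{\beta-1}\pmod{p^\beta}$, and Lemma~\ref{lem:coeff} gives $\wh{A_{r,j}}(t)=\zeta^{j(i-i')}\wh{A_{r,0}}(t)$. Hence
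\begin{equation}\label{eq:block}
Q_iP_jQ_{i'}=\zeta^{j(i-i')}\,Q_iP_0Q_{i'}\qquad(i\ne i').
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $p$ be odd. There is an orthogonal decomposition $K=K_w\oplus K_c$, invariant under all $P_j$ and $Q_i$, with the following properties.
\begin{enumerate}
\item[\rm(a)] On $K_c$, every $P_j$ commutes with every $Q_i$.
\item[\rm(b)] On $K_w$, we have $P_jQ_iP_j=P_j/p$, and $p\,Q_iP_jQ_{i'}$ maps $Q_{i'}K_w$ isometrically onto $Q_iK_w$.
\item[\rm(c)] $|A_{r,j}|\,\theta_{s,i}\in p^{-1}\Z$.
\item[\rm(d)] If $p\nmid k$, then $K_w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an operator on $K$ has \emph{degree} $u\in\Z_p$ if it maps $Q_{i+u}K$ into $Q_iK$ for every $i$. Every operator is uniquely a sum of parts of the $p$ degrees. Degrees add under products and change sign under adjoints.

Let $W=\sum_j\zeta^jP_j$, a unitary operator on $K$. By \eqref{eq:block}, $W^u=\sum_j\zeta^{uj}P_j$ has parts of degrees $0$ and $u$ only. Write $W=D+C$, where $D$ has degree $0$ and
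\[
C=p\sum_iQ_iP_0Q_{i+1}
\]
has degree $1$. Since $p$ is odd, the degrees $0,1,-1$ are distinct. The parts of degree $1$ in $W^*W=WW^*=1$ therefore give $D^*C=0$ and $CD^*=0$. The part of degree $0$ gives $C^*C+D^*D=1$. Hence $E=C^*C$ satisfies $E(1-E)=C^*CD^*D=0$, and $E$ is an orthogonal projection. Let $K_w$ be its range and $K_c$ its kernel. Then $K_w=\ker D$ and $K_c=\ker C$. Both are invariant under the $Q_i$, because $E$ has degree $0$.

The part of degree $1$ in $W^2$ vanishes, so $DC+CD=0$. The ranges of $D$ and $C$ are orthogonal, since $D^*C=0$. Hence $DC=0$, and $C$ maps $K$ into $K_w$. As $W=C$ on $K_w$, the unitary $W$ preserves $K_w$, and so also $K_c$. The same holds for
\[
P_j=\frac1p\sum_{u\in\Z_p}\zeta^{-ju}W^u .
\]
On $K_c$ the operator $W=D$ has degree $0$, which proves (a).

On $K_w$ the operator $W$ is unitary of degree $1$. So the spaces $Q_iK_w$ have a common dimension $e$, and there
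\[
p\,Q_iP_jQ_{i'}=\zeta^{j(i-i')}W^{i'-i}Q_{i'}
\]
for all $i,i'$. This is the second assertion of (b). Taking $i=i'$ gives $Q_iP_jQ_i=Q_i/p$. Thus $P_j$ has rank $e$ on $K_w$, and $\sqrt p\,P_j$ maps $Q_iK_w$ isometrically onto $P_jK_w$. For $v=P_jQ_iy$ with $y\in K_w$, we get $P_jQ_iv=v/p$. This is the first assertion of (b).

The trace of $P_jQ_i$ is $e/p$ on $K_w$ and an integer on $K_c$, which proves (c).

For (d), view $C$ and $E$ as matrices indexed by $S$; the formula for $C$ gives zero on $K^\perp$. Their entries lie in $p\mathcal O$, where $\mathcal O$ is the ring generated by $1/k$ and the $N$th roots of unity. Since $E=E^l$, the entries of $E$ lie in $p^l\mathcal O$ for every $l$. If $p\nmid k$, the intersection of these ideals is zero.
\end{proof}

\begin{definition}
Let $p$ be odd and let $\cA$ be a family of spectra of $S$. A level $\beta$ at $p$ is \emph{active} if $K_w\ne0$ for some $A\in\cA$ and some $r,s$.
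\end{definition}

If $K_w\neq0$, then by (a) and (b) all the blocks in \eqref{eq:block} are nonzero. In particular all $p$ children of $s$ meet $S$. If the level is not active, these blocks vanish for all $A$, $r$ and $s$.

\begin{lemma}[erasing a digit]\label{lem:erase}
Suppose that the level $\beta$ at the odd prime $p$ is not active. Replace the digit at that level by $0$ in every element of $S$. The result is a set of $k$ characters, and every $A\in\cA$ is a spectrum of it.
\end{lemma}

\begin{proof}
Let $t$ be the difference of two distinct elements of $S$, and let $\tilde t$ be their difference after the change. If $t_p$ is zero or has a level other than $\beta$, then $\tilde t$ and $t$ have the same order, so $\wh A(\tilde t)=0$. If $t_p$ has level $\beta$, the vanishing of the blocks \eqref{eq:block} gives $\wh{A_\rho}(t')=0$ for every class $\rho$ modulo $p^\alpha$. Since $p^\alpha\tilde t_p=0$, the sum $\wh A(\tilde t)$ is a linear combination of these numbers. So $\wh A(\tilde t)=0$ in every case, and in particular $\tilde t\ne0$.
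\end{proof}

\section{Small exchanges}\label{sec:exchange}

In this section $p$ is odd, and $\alpha,\beta$ are dual levels. Suppose that a class of $S$ is divided unequally among its children. Then each $e_a$ has a component in $K_c$ supported on the heavier child. This component lets us discard a single exchanged point.

\begin{lemma}\label{lem:exchange}
Suppose that $\theta_{s_0,i_0}>\theta_{s_0,i_1}$ for some class $s_0$ modulo $p^{\beta-1}$ and some digits $i_0,i_1$. Let $A,A'$ be spectra of $S$, and put $X=A\setminus A'$ and $Y=A'\setminus A$. Let $r$ be a class modulo $p^{\alpha-1}$ such that $|X_{r,j}|\le1$ and $|Y_{r,j}|\le1$ for at least one digit $j$. Then the operators
\[
Q_{s,i}P_{r,l}Q_{s,i'},\qquad 0\le l<p,\quad i\ne i',\quad (s,i)\ne(s_0,i_0)\ne(s,i'),
\]
are the same for $A$ and for $A'$.
\end{lemma}

\begin{proof}
Let $\cP$ and $\cP'$ be the ranges of $P_{r,j}$ for $A$ and $A'$. Let $\cU$ be the span of the $e_a$ with $a\in A_{r,j}\cap A'$, and put $L=1-Q_{s_0,i_0}$. We first show that
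\begin{equation}\label{eq:shadow}
L\cP=L\cU=L\cP'.
\end{equation}
By symmetry it suffices to prove the first equality, which is trivial if $X_{r,j}$ is empty. Let $X_{r,j}=\{a\}$, so that $\cP=\cU\oplus\C e_a$. Apply Lemma~\ref{lem:weyl} to $K=K_{r,s_0}$. The vector $Q_{s_0}e_a$ lies in $\cP\cap K$. Write it as $w+f$, with $w\in P_jK_w$ and $f\in P_jK_c$. By (b),
\[
\theta_{s_0,i}=\|Q_iw\|^2+\|Q_if\|^2=\|w\|^2/p+\|Q_if\|^2
\]
for every $i$. Comparing $i_0$ with $i_1$ shows that $g=Q_{i_0}f$ is nonzero. By (a), $g\in\cP$. The inner product of $e_a$ with $g$ is $\|g\|^2\ne0$, so $g\notin\cU$ and $\cP=\cU+\C g$. Since $Lg=0$, this proves \eqref{eq:shadow}.

It remains to recover the stated operators from the orthogonal projection $\Pi$ onto $L\cP$. By \eqref{eq:block}, it suffices to do so for $l=j$. The space $\cP$ is the orthogonal sum of the spaces $Q_s\cP$. For $s\ne s_0$, the operator $L$ is the identity on $Q_s\cP$, so $\Pi Q_s=P_{r,j}Q_s$. For $s=s_0$, there is an orthogonal decomposition
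\[
LQ_{s_0}\cP=LP_jK_w\oplus\bigoplus_{i\ne i_0}Q_iP_jK_c .
\]
By (b), $L$ multiplies squared norms on $P_jK_w$ by $(p-1)/p$. The projection onto the first summand is therefore $\frac p{p-1}LP_jEL$, where $E$ is the projection onto $K_w$. The projections onto the other summands commute with the $Q_i$. So for distinct $i,i'\ne i_0$,
\[
Q_i\Pi Q_{i'}=\frac p{p-1}\,Q_iP_jEQ_{i'}=\frac p{p-1}\,Q_iP_jQ_{i'} .
\]
Thus $L\cP$ determines all the stated operators, and \eqref{eq:shadow} finishes the proof.
\end{proof}

For $0\le\gamma\le n$, let $p^{\delta_\gamma}$ be the $p$-part of the least common denominator of the numbers $\theta_\sigma$, where $\sigma$ runs over the classes modulo $p^\gamma$. Then $0=\delta_0\le\delta_1\le\dots\le\delta_n$.

\begin{proposition}\label{prop:pay}
Let $\cA$ be an $m$-family for $S$ with $m<2p$, and let the level $\beta$ be active. Then either $\delta_\beta>\delta_{\beta-1}$, or every $A\in\cA$ is equidistributed modulo $p^\alpha$.
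\end{proposition}

\begin{proof}
Suppose that $\delta_\beta=\delta_{\beta-1}$. Let $g$ be the least common denominator of the numbers $\theta_{s,i}$, where $s$ runs over the classes modulo $p^{\beta-1}$ and $0\le i<p$. Let $A\in\cA$ and let $\rho$ be a class modulo $p^\alpha$. By Lemma~\ref{lem:commute}, $p^{\delta_{\beta-1}}$ divides $|A_\rho|$. So the denominator of $|A_\rho|\theta_{s,i}$ is prime to $p$, and by Lemma~\ref{lem:weyl}(c) this number is an integer. Hence
\begin{equation}\label{eq:g}
g\text{ divides }|A_\rho|\quad\text{for all }A\in\cA\text{ and all }\rho .
\end{equation}

If $\theta_{s,i}=\theta_s/p$ for all $s$ and $i$, then $\delta_\beta=\delta_{\beta-1}+1$. So there are $s_0,i_0,i_1$ as in Lemma~\ref{lem:exchange}. Since the level is active, at least $p$ of the numbers $\theta_{s,i}$ are positive. Thus $g\ge p$. If $g=p$, the positive ones would be those of the $p$ children of one class, each equal to $1/p$, and $s_0$ could not exist. Therefore $g\ge p+1\ge4$.

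Consider an exchange in $\cA$ that removes $X$ and adds $Y$, and fix a class $r$ modulo $p^{\alpha-1}$. By \eqref{eq:g}, the numbers $|X_{r,j}|$ and $|Y_{r,j}|$ are equal or differ by at least four. So if one of them exceeds $1$, their sum is at least four. This cannot happen for all $p$ digits $j$, because $|X|+|Y|\le2m<4p$. Lemma~\ref{lem:exchange} therefore applies to every exchange and every $r$. The operators listed there are thus constant on $\cA$.

Choose $A$, $r$ and $s$ with $K_w\ne0$. Since $p\ge3$, the class $s$ has two children $(s,i)$ and $(s,i')$ other than $(s_0,i_0)$. The block $Q_{s,i}P_{r,0}Q_{s,i'}$ has a nonzero entry, say at $(b,b')$. Put $t=b-b'$. For every class $\rho$ modulo $p^\alpha$, the sum $\wh{A_\rho}(t)$ is constant on $\cA$, and for one class it is nonzero. Lemma~\ref{lem:average} shows first that $p^\alpha t=0$, and then that $|\wh{A_\rho}(t)|=k/p^\alpha$ for all $\rho$ and all $A$. But $p^\alpha t=0$ means that $t$ is constant on $A_\rho$. So $|A_\rho|=k/p^\alpha$.
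\end{proof}

\begin{corollary}\label{cor:count}
Under the hypotheses of Theorem~D, there are at most $v_p(k)$ active levels at each odd prime $p$.
\end{corollary}

\begin{proof}
If $p\nmid k$, use Lemma~\ref{lem:weyl}(d). Otherwise $m<2p$. Let $\alpha_0\in[0,n]$ be the largest integer such that all members of $\cA$ are equidistributed modulo $p^{\alpha_0}$, and put $\gamma=n-\alpha_0$. There are $\alpha_0$ levels above $\gamma$. A level $\beta\le\gamma$ is dual to a level $\alpha>\alpha_0$, so by Proposition~\ref{prop:pay} at most $\delta_\gamma$ of these levels are active. By Lemma~\ref{lem:commute}, $(k/p^{\alpha_0})\theta_\sigma$ is an integer for every class $\sigma$ modulo $p^\gamma$. Hence $\alpha_0+\delta_\gamma\le v_p(k)$.
\end{proof}

\section{The common complement}\label{sec:complement}

\begin{proof}[Proof of Theorem~D(i)]
As long as some element of $S$ has a nonzero digit at an inactive level of an odd prime, apply Lemma~\ref{lem:erase}. The family $\cA$ does not change, and the number of nonzero digits decreases, so the process stops. We keep the name $S$ for the final set.

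\emph{The count.} For odd $p$, let $B_p$ be the set of active levels of this final set. Let $\cC\subset\prod_{p\ \mathrm{odd}}\Z_{p^{n_p}}$ consist of the elements whose digits vanish outside the sets $B_p$. Then $S\subset\Z_{2^{n_2}}\times\cC$, and the odd number $|\cC|=\prod_{p\ \mathrm{odd}}p^{|B_p|}$ divides $k$ by Corollary~\ref{cor:count}. For $c\in\cC$ put
\[
S^c=\{y\in\Z_{2^{n_2}}:(y,c)\in S\}.
\]
Let $B_2$ be the set of levels of the nonzero differences within the sets $S^c$. An element of $S^c$ is determined by its digits at the levels in $B_2$, so $k\le2^{|B_2|}|\cC|$. On the other hand, each $\beta\in B_2$ gives an element of $S-S$ of order $2^{n_2+1-\beta}$, at which $\wh A$ vanishes for every $A\in\cA$. Hence $2^{|B_2|}$ divides $k$. It follows that
\begin{equation}\label{eq:full}
k=2^{|B_2|}|\cC|=\prod_pp^{|B_p|},
\end{equation}
and that each pattern of digits at the levels in $B_2$ occurs exactly once in each $S^c$.

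\emph{The parity argument.} For every $p$, let $J_p$ be the set of levels dual to those in $B_p$. Let $d\in\Z_N$ be such that, for every $p$, the coordinate $d_p$ is zero or has a level outside $J_p$. We claim that $\wh S(d)\ne0$.

Suppose that $\wh S(d)=0$, and let $d'$ be $d$ with its $2$-coordinate replaced by $0$. We show that
\begin{equation}\label{eq:signs}
\sum_{c\in\cC}\varepsilon_c\langle d',c\rangle=0\quad\text{for some signs }\varepsilon_c=\pm1 .
\end{equation}
If $d_2=0$, this holds with all signs positive, since the sets $S^c$ have equal size. Otherwise let $\beta\notin B_2$ be dual to the level of $d_2$. Lemma~\ref{lem:coeff}, with points and characters interchanged, gives
\[
\wh{S_{s,0}}(d')-\wh{S_{s,1}}(d')=0
\]
for every class $s$ modulo $2^{\beta-1}$. Add these identities over the classes $s$ whose digits vanish at all levels of $B_2$ below $\beta$. Each $S^c$ contributes $2^u$ elements, where $u$ is the number of levels of $B_2$ above $\beta$. Two of these elements first differ at a level of $B_2$, and that level must lie above $\beta$. So all $2^u$ have the same digit at level $\beta$, and enter with the same sign. Dividing by $2^u$ gives \eqref{eq:signs}.

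By \eqref{eq:signs}, the algebraic integer
\[
\sum_{c\in\cC}\langle d',c\rangle=\prod_{p\ \mathrm{odd}}\ \prod_{\beta\in B_p}\bigl(1+\xi_{p,\beta}+\dots+\xi_{p,\beta}^{\,p-1}\bigr),
\qquad \xi_{p,\beta}=\exp\bigl(2\pi i\,d_p/p^{n_p+1-\beta}\bigr),
\]
is divisible by $2$. The root $\xi=\xi_{p,\beta}$ has order $p$ only if the level of $d_p$ is dual to $\beta$, which is excluded. If $\xi=1$, the corresponding factor is $p$. Otherwise it is $(\xi^p-1)/(\xi-1)$ with $\xi^p\ne1$ of $p$-power order, and so it divides $p$. The product therefore divides an odd integer. This contradiction proves the claim.

\emph{The complement.} Let $T$ be the set of elements of $\Z_N$ whose digits vanish at all levels in all the sets $J_p$. By \eqref{eq:full}, $|T|=N/k$. The claim applies to every $d\in T-T$. Since $\wh S$ vanishes on $(A-A)\setminus\{0\}$, we get $(A-A)\cap(T-T)=\{0\}$ for all $A\in\cA$. Hence $A\oplus T=\Z_N$.
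\end{proof}

The proof also gives information about the set $S$ before any digit is erased.

\begin{corollary}\label{cor:digits}
Assume the hypotheses of Theorem~D. For each $A\in\cA$, the set $J_p$ consists of the $\alpha\in[1,n_p]$ such that $\wh A$ vanishes at the characters of order $p^\alpha$. Thus $J_p$ and $B_p$ depend only on $\cA$, and each has $v_p(k)$ elements. Moreover, on every set $S$ for which $\cA$ is an $m$-family, the digits at the levels in $B_p$ are jointly equidistributed.
\end{corollary}

\begin{proof}
Let $t$ have order $p^\alpha$, with $\alpha\in J_p$. Then $\wh T(t)$ is a positive multiple of $\prod_{\gamma\in[1,n_p]\setminus J_p}\Phi_{p^\gamma}(\xi)$ for a primitive $p^\alpha$th root of unity $\xi$. So $\wh T(t)\ne0$, and $A\oplus T=\Z_N$ gives $\wh A(t)=0$. There is no further $\alpha$ with this property, since $|J_p|=v_p(k)$ by \eqref{eq:full}.

For the final set $S$ in the proof above, the equidistribution follows from the count. Erasing never changes the $2$-coordinates. An erased digit stays zero, so its level is not active at the end. Hence the digits at the levels in $B_p$ were never changed.
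\end{proof}

\section{The number of cosets}\label{sec:cosets}

\begin{proof}[Proof of Theorem~D(ii)]
Let $S$ have no nonzero period. Let $p\mid k$, and put $\nu=v_p(k)$ and $n=n_p$. We must show that $p^\nu\le m$. In this proof $j$ denotes a class modulo $p$, and $s$ denotes a class modulo $p^{n-1}$. By Lemma~\ref{lem:commute}, $P_j$ commutes with $Q_s$.

\emph{Case $1\notin J_p$.} Then $B_p\subset[1,n-1]$. By Corollary~\ref{cor:digits}, a union of sets $S_s$ has density $p^{-\nu}$ in $S$. Lemma~\ref{lem:commute} now shows that $p^\nu$ divides $|A_j|$ for all $A\in\cA$ and all $j$. If no exchange altered any $|A_j|$, Lemma~\ref{lem:average} would give $|A_j|=k/p$ for all $j$, and so $1\in J_p$. Thus some exchange alters some $|A_j|$, by a nonzero multiple of $p^\nu$. Hence $p^\nu\le m$.

\emph{Case $1\in J_p$.} Now $|A_j|=k/p$ for all $A$ and $j$. So every exchange, removing $X$ and adding $Y$, has $|X_j|=|Y_j|$. Also $n\in B_p$, and Corollary~\ref{cor:digits} gives $\theta_s\le p^{1-\nu}$.

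Suppose that the projections $P_j$ were constant on $\cA$. By Lemma~\ref{lem:average}, $|P_j(b,b')|$ would be $1/p$ when $p(b-b')=0$, and zero otherwise. The identity $\sum_{b'}|P_j(b,b')|^2=P_j(b,b)=1/p$ would then make $S$ invariant under the subgroup of order $p$. So some exchange alters some $P_j$. As $\sum_jP_j=1$, it alters at least two of them.

Take such a $j$, and let $\cP\ne\cP'$ be the old and new ranges of $P_j$. They have the same dimension, and both are invariant under the $Q_s$. The orthogonal complement of $\cP\cap\cP'$ in $\cP$ is therefore nonzero and invariant under the $Q_s$. It lies in the span of $\{e_x:x\in X_j\}$. So this span contains a unit vector $f$ supported on a single $S_s$. By Cauchy--Schwarz, $|f(b)|^2\le|X_j|/k$ for all $b$. Hence $1\le|X_j|\theta_s$, and $|X_j|\ge p^{\nu-1}$. Using two values of $j$, we obtain
\[
m\ge2p^{\nu-1}.
\]
This settles $p=2$. For odd $p$ it gives $\nu=1$, because $m<2p$, and it remains to exclude $p>m$.

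Assume $p>m$. Every exchange has a class $j$ with $X_j=Y_j=\emptyset$, and so leaves that $P_j$ unchanged. By \eqref{eq:block} at the dual levels $\alpha=1$ and $\beta=n$, all the blocks $Q_{s,i}P_jQ_{s,i'}$ with $i\ne i'$ are constant on $\cA$. By Lemma~\ref{lem:average}, their entry at $(b,b')$ is nonzero exactly when $b-b'$ has order $p$.

Let $S'$ be the set of $b'\in S$ that differ from some element of $S$ by an element of order $p$, and put $S''=S\setminus S'$. Let $b'\in S'\cap S_{s,i'}$. By Lemma~\ref{lem:weyl}(a) and (b), the column of $Q_{s,i}P_jQ_{s,i'}$ indexed by $b'$ has the same norm for all $i\ne i'$. It is nonzero for one $i$, hence for all. Thus $S'$ is invariant under the subgroup of order $p$, and so $S''\ne\emptyset$.

Replace the digit at level $n$ by $0$ in the elements of $S''$ only. We check that every $A\in\cA$ is a spectrum of the resulting set. The differences between $S''$ and $S'$ are unchanged as a set, because $S'$ is invariant. A difference $t$ within $S''$ keeps its order unless $t_p$ has level $n$. In that case $t$ does not have order $p$, so $\wh{A_j}(t)=0$ for all $j$. The new difference is $t'$, and $\wh A(t')=0$ follows.

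So $\cA$ is an $m$-family for the new set. In that set, $|S'|/p+|S''|>k/p$ elements have digit $0$ at the level $n\in B_p$. This contradicts Corollary~\ref{cor:digits}.
\end{proof}

\section{Proof of Theorems A and C and Corollary B}\label{sec:assembly}

\begin{proof}[Proof of Theorems~C and~A]
By Proposition~\ref{prop:family}, the fibers of $\Omega$ give an $m$-family for $S$. By Theorem~\ref{thm:fibers}, $S$ has $k$ elements and no nonzero period. Theorem~D(i) and Proposition~\ref{prop:family} give the tiling, and Theorem~D(ii) gives the divisibility. This proves Theorem~C. For $m=5$, the inequality $m<2p$ holds for every odd prime, and $\lcm(1,\dots,5)=60$. This proves Theorem~A.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Joining adjacent intervals preserves the hypothesis, so we may work with the components. Fix a spectrum and form the class graph of \cite[Section~6]{Bell}. Its vertices are the endpoint classes, and each component $[a_j,b_j)$ gives an edge from the class of $a_j$ to the class of $b_j$. By Proposition~\ref{prop:family}, in-degrees and out-degrees agree. So the edges split into simple directed cycles, with loops allowed. The lengths along each cycle add up to a positive multiple of $h$.

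A class of size at least six would lie on at least six of these cycles. Joining any surplus cycles to one of them would give six groups with commensurable total lengths. So all classes have size at most five, and Theorem~A applies.
\end{proof}

The divisibility in Theorem~A cannot be improved. The construction shifts one column of a box at a time, an operation familiar from the factorizations of Lagarias and Szab\'o \cite{LS}.

\begin{proposition}\label{prop:sharp}
There is a union of $180$ intervals, no six of whose left endpoints are congruent modulo $\Q|\Omega|$, with a spectrum that has exactly $60$ cosets modulo its least period. Its lengths satisfy at least $133$ linearly independent rational relations.
\end{proposition}

\begin{proof}
Let $q$ run over $4,3,5$, and write $\Z_{3600}=\prod_q\Z_{q^2}$. Let $S=\prod_q\{0,\dots,q-1\}$, a set of $60$ characters with no nonzero period. The sum $\wh S(d)$ vanishes whenever, for some $q$, the coordinate of $d$ in $\Z_{q^2}$ is a nonzero multiple of $q$. So the subgroup $A^{(0)}=\prod_qq\Z_{q^2}$ is a spectrum of $S$.

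A \emph{column in direction $q$} is a set of $q$ points of this subgroup, or of a translate of it, that agree in the other two coordinates. Subtract $1$ from the first coordinate, one column in direction $4$ at a time. Then do the same with the second coordinate and the columns in direction $3$, and finally with the third coordinate and the columns in direction $5$. Each intermediate set is a spectrum of $S$. Indeed, two points of one column differ suitably in the moving coordinate, and two points of different columns differ suitably in another coordinate. After $15+20+12=47$ exchanges, of sizes $4$, $3$ and $5$, we reach $A^{(47)}=A^{(0)}-1$.

Lift these sets to $\Z$ as follows. Lift $A^{(0)}$ arbitrarily, and keep the lift of a point until it moves. Choose any lift after its first and second moves. After its third move, choose its initial lift minus $1$. Then $A^{(47)}=A^{(0)}-1$ holds in $\Z$. Choose $0=c_0<c_1<\dots<c_{47}=1$ with $c_1,\dots,c_{47}$ linearly independent over $\Q$, and put
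\[
\Omega=\bigcup_{l=0}^{46}\bigl(A^{(l)}+[c_l,c_{l+1})\bigr).
\]
For $h=1$, the fibers are translates of the sets $A^{(l)}$. By Theorem~\ref{thm:fibers}, $S+\Z$ is a spectrum of $\Omega$, where $S$ is viewed in $\R/\Z$. Its least period is $1$, and it has $60$ cosets.

The endpoint classes correspond to the $47$ exchanges and have the same sizes, so there are $180$ components. Distinct classes are incongruent modulo $\Q=\Q|\Omega|$. The lengths lie in the rational span of $c_1,\dots,c_{47}$, so they satisfy at least $180-47=133$ independent relations.
\end{proof}

\subsection{Closing remarks}
Intervals enter the proof only through Proposition~\ref{prop:family}. The conclusions of Theorem~C therefore hold for any bounded measurable spectral set for which almost all fibers, reduced modulo $N$, belong to one $m$-family with $m<2p$ for every odd prime $p\mid k$. This includes unions of intervals with larger classes, provided that the exchange at each such class can be carried out in steps of at most $m$ points through spectra of $S$.

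In the proof of tiling, the inequality $m<2p$ is used only once, to find the digit $j$ required by Lemma~\ref{lem:exchange}. When $p=3$ and $m=6$, an exchange may replace two points in each of the three children of $r$. Our argument for \eqref{eq:shadow} then does not apply, since it yields only one vector $g$. We do not know the largest class size for which spectrality forces tiling. Theorem~A shows that five is admissible, and Theorem~C shows that a spectral union that fails to tile, with classes of size at most nine, must have $3\mid k$.

\end{document}
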